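\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\textbf{All Radial Steady States and the Energy Minimizers of the Keller--Segel Model with Quadratic Diffusion in a Ball}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the radial steady states of the Keller--Segel model with quadratic diffusion in a ball of $\mathbb R^n$, for every $n\ge2$ and every chemotaxis rate $\chi$. Between the $k$-th and the $(k+1)$-th radial bifurcation value they form exactly $2k+1$ contractible families, which we parametrize by the minima of the chemical concentration. This extends a classification of Chen, Kong and Wang, valid in the disk below the third bifurcation value, and proves their conjecture that a solution with $N$ aggregates is determined, within its family, by $N-1$ parameters. We then prove that, beyond the first radial bifurcation value, the inner ring is the unique radial minimizer of the free energy and the outer ring is the only other radial local minimizer. Without radial symmetry, every local minimizer has a single peak, located on the boundary, as soon as the constant state loses stability. The global minimizers concentrate on the scale $\chi^{-1/2}$.
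\end{abstract}

\section{Introduction and Main Results}

Let $B\subset\mathbb R^n$, $n\geq2$, be the ball of radius $R$ centered at the origin. We consider the system
\begin{equation}\label{ks}
\begin{cases}
u_t=\nabla\cdot(u\nabla u-\chi u\nabla v),& x\in B,\ t>0,\\
v_t=\Delta v-v+u,& x\in B,\ t>0,
\end{cases}
\end{equation}
with no-flux boundary conditions. Here $u$ is a cell density of total mass $M>0$, $v$ is the concentration of an attractant, and $\chi>0$ is the chemotaxis rate. A \emph{steady state} is a pair $(u,v)\in C(\bar B)\times C^2(\bar B)$ with vanishing flux, that is,
\begin{equation}\label{ss}
\begin{cases}
-\Delta v+v=u\ \text{ in }B,\qquad \partial_\nu v=0\ \text{ on }\partial B,\qquad u\ge0,\quad \int_Bu=M,\\
u-\chi v\ \text{ is locally constant on } S:=\{u>0\}.
\end{cases}
\end{equation}
The maximum principle gives $v>0$. The constant pair $(\bar u,\bar u)$, $\bar u=M/|B|$, is always a steady state.

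The free energy of \eqref{ks} is
\[\mathcal E(u,v)=\frac1\chi\int_Bu^2+\int_B(|\nabla v|^2+v^2-2uv).\]
Let $G=(1-\Delta)^{-1}$ with the Neumann condition. Then $\mathcal E(u,v)=E(u)+\|v-Gu\|_{H^1}^2$, where
\[E(u)=\frac1\chi\int_Bu^2-\int_Bu\,Gu,\qquad u\in\mathcal A:=\Big\{u\in L^2(B):u\ge0,\ \int_Bu=M\Big\}.\]
We therefore work with $E$. Local minimality refers to the $L^2$ norm.

\subsection{Keller--Segel Models and Their Steady States}

For the model of \cite{KS} with linear diffusion, the study of spiky steady states goes back to Lin, Ni and Takagi \cite{LNT,NT}. For related semilinear Neumann problems in a ball, oscillating radial solutions were found by bifurcation \cite{MCL} and by gluing monotone layers \cite{BGNT}. With degenerate diffusion the density may vanish on open sets, and the constant in \eqref{ss} may differ between the components of $S$. In the whole space, steady states are nevertheless radially decreasing \cite{CHVY}, and unique up to translation for quadratic diffusion \cite{DYY}. On an interval, Carrillo, Chen, Wang, Wang and Zhang \cite{CCWWZ} constructed explicit bump solutions of \eqref{ks} and compared their energies.

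The closest work is that of Chen, Kong and Wang \cite{CKW} on the disk. They found the radial bifurcation values $\chi_1<\chi_2<\cdots$ and constructed inner-ring, outer-ring, Mexican-hat and volcano solutions. Their Theorems 1.1 and 1.2 classify the radial solutions for $\chi<\chi_3$, and for larger $\chi$ they exhibit particular families. Three questions remain from that paper.
\begin{enumerate}
\item What are all the radial solutions for arbitrary $\chi$? It is conjectured at the end of \cite[Section 4]{CKW} that a solution whose support has $N$ components is determined by $N-1$ parameters.
\item Does the inner ring have the least energy among radial states? This is asserted in \cite{CKW} and illustrated by energy diagrams. What is proved there is a comparison with the constant state, together with expansions as $\chi\to\infty$.
\item Are there non-radial steady states, and is the state of least energy a single boundary spike, as the simulations in \cite[Section 5.2]{CKW} suggest?
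\end{enumerate}
We answer these questions in every dimension $n\geq 2$.

\subsection{Main Results}

For $\chi>1$ put $\omega=\sqrt{\chi-1}$. On radial functions, $\Delta=\partial_r^2+\frac{n-1}{r}\partial_r$. For $a\ge0$ define the radial functions $Z_a$ and $V_a$ by
\[\Delta Z_a=-\omega^2Z_a,\qquad \Delta V_a=V_a,\qquad Z_a(a)=V_a(a)=1,\qquad Z_a'(a)=V_a'(a)=0.\]
They are explicit in terms of Bessel functions. Let $T(a)$ be the first critical point of $Z_a$ to the right of $a$.

The function $r^{n/2-1}Z_a'$ is a cylinder function of order $n/2$ in the variable $\omega r$. Thus $T$ advances the phase of $(J_{n/2}+iY_{n/2})(\omega r)$ by $\pi$, and it is an increasing homeomorphism of $[0,\infty)$ onto $[T(0),\infty)$. Powers of $T$ denote iterates. With $j_{n/2,k}$ the $k$-th positive zero of $J_{n/2}$, we have $T^k(0)=j_{n/2,k}/\omega$. Set $\chi_0=0$ and
\[\chi_k=1+(j_{n/2,k}/R)^2,\qquad\text{so that}\qquad \chi\ge\chi_k\iff T^k(0)\le R .\]
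We need one more function $\Phi$ on $[0,\infty)$, constructed in Lemma \ref{ring}. It depends only on $n$ and $\chi$, is continuous and strictly increasing, and satisfies $\Phi>T^2$. The shell $a\leq r\leq\Phi(a)$ is the thinnest one with inner radius $a$ that holds an isolated ring.

By Lemma \ref{basic}, in a nonconstant radial steady state $v$ has finitely many critical points $0=r_0<r_1<\dots<r_k=R$, all nondegenerate. We call the maxima \emph{peaks} and the minima \emph{valleys}. Let $\Sigma_k^+$ and $\Sigma_k^-$ be the sets of such states with a given $k$ and with $v''(0)>0$ and $v''(0)<0$, respectively. They carry the $C^0\times C^2$ topology. The interior valleys are the $r_i$ with $i\in I_k^\pm$, where $I_k^+$ consists of the even and $I_k^-$ of the odd integers in $[1,k-1]$.

For $\chi>\chi_k$ put $\bar r_i=T^{i-k}(R)$. Let $\mathcal P_k^\pm$ be the set of vectors $(r_i)_{i\in I_k^\pm}$ such that
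\begin{equation}\label{P}
\min\{\ell_i,\bar r_i\}\le r_i\le\bar r_i,\qquad\text{where }\ \ell_1=T(0),\quad \ell_i=\Phi(r_{i-2})\ \ (i\ge2),\quad r_0=0 .
\end{equation}
If $I_k^\pm$ is empty, $\mathcal P_k^\pm$ is a point.

\begin{theorem}\label{thm1}
Let $n\ge2$ and $R,M,\chi>0$.

(i) For $k\geq1$, $\Sigma_k^\pm$ is nonempty if and only if $\chi\ge\chi_k$. If $\chi=\chi_k$, then $\Sigma_k^+$, $\Sigma_k^-$ and the constant state together form the segment
\begin{equation}\label{segment}
(u,v)=(\bar u,\bar u)+\varepsilon(\chi,1)Z_0,\qquad -\frac{\bar u}{\chi}\le\varepsilon\le\frac{\bar u}{\chi|Z_0(T(0))|}.
\end{equation}

(ii) If $\chi>\chi_k$, the map that sends a steady state to its interior valleys is a homeomorphism of $\Sigma_k^\pm$ onto $\mathcal P_k^\pm$.

(iii) If $\chi_k<\chi\le\chi_{k+1}$, $k\geq0$, the set of all radial steady states has exactly $2k+1$ connected components. Each is compact and contractible.

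(iv) Let $\chi>\chi_k$, and let a state in $\Sigma_k^\pm$ have a support $\bar S$ with $N$ components. Then its first $N-1$ interior valleys lie one in each gap of the support, and they determine the state within $\Sigma_k^\pm$. For $N\ge2$, a radial steady state whose support has $N$ components exists if and only if $T\circ\Phi^{N-2}\circ T(0)<R$.
\end{theorem}

For $k=1$ we obtain one decreasing state $u^-$, the \emph{inner ring}, and one increasing state $u^+$, the \emph{outer ring}. For $k=2$ we obtain one volcano and an interval $[T(0),T^{-1}(R)]$ of Mexican hats. When $n=2$ these are the solutions of \cite{CKW}. Higher families need not be manifolds. For example, $\mathcal P_4^-$ is a segment to which a curvilinear triangle is attached once $\Phi(T(0))<T^{-1}(R)$.

Part (iv) proves the conjecture in Question 1. The class $\Sigma_k^\pm$ has to be specified, since $u^-$ and $u^+$ both have connected support.

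\begin{theorem}\label{thm2}
Let $n\ge2$, $R,M>0$ and $\chi>\chi_1$.

(i) The inner ring $u^-$ is the unique minimizer of $E$ among the radial elements of $\mathcal A$.

(ii) The local minimizers of $E$ among the radial elements of $\mathcal A$ are exactly $u^-$ and $u^+$, and both are strict.

(iii) Every radial steady state satisfies $E(u)\le E(\bar u)$, with equality only for the constant and for the states \eqref{segment}. In particular, $E(u^-)<E(u^+)<E(\bar u)$.
\end{theorem}

Now let $\chi_*=1+\mu$, where $\mu$ is the first positive Neumann eigenvalue of $B$. Its eigenfunctions are not radial, so $\chi_*<\chi_1$. Expanding in eigenfunctions shows that $\bar u$ minimizes $E$ on $\mathcal A$ when $\chi\le\chi_*$. The range of the next theorem is therefore optimal.

\begin{theorem}\label{thm3}
Let $n\ge2$, $R,M>0$ and $\chi>\chi_*$. Then $E$ attains its minimum on $\mathcal A$, and the following hold.

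(i) Every local minimizer $u$ on $\mathcal A$ is a non-radial steady state of the form $u=\chi(v-c)_+$, with $c>0$ constant. After a rotation, $v$ depends only on $|x|$ and $x_1$, is strictly increasing in $x_1$ on each sphere centered at $0$, and satisfies $\partial_1v>0$ in $B$. The boundary point $P=Re_1$ is the only local maximum point of $v$ in $\bar B$, the set $S$ is connected, and $u$ vanishes near $-P$.

(ii) As $\chi\to\infty$, the global minimizers satisfy $\operatorname{diam}S\asymp\chi^{-1/2}$ and $\max u\asymp M\chi^{n/2}$. Moreover,
\[\min_{\mathcal A}E=-\frac{M^2}{2\pi}\ln\chi+O(1)\quad(n=2),\qquad -\min_{\mathcal A}E\asymp M^2\chi^{(n-2)/2}\quad(n\ge3).\]
\end{theorem}

Here $\asymp$ denotes two-sided bounds with constants depending on $n$ and $R$. In the disk, the leading term of the minimum is twice that of $E(u^-)$ found in \cite{CKW}.

We do not prove that the boundary spike is unique up to rotation; for the Lin--Ni--Takagi equation with small diffusion this was done by Grossi \cite{Gr}. Our stability statements concern the energy, and we make no claim about convergence of solutions of \eqref{ks}.

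\subsection{Paper Organization and Methods}

Section \ref{sec2} treats monotone solutions in shells. The matching argument there is that of \cite[Section 2]{CKW}, written for general $n$. Section \ref{sec3} proves Theorem \ref{thm1}. Its main step is the uniqueness of a ring in an arbitrary shell, for which we differentiate with respect to the initial value, in the manner of Coffman and Kwong \cite{Kw}. Section \ref{sec4} proves Theorem \ref{thm2}; the main step is a differential inequality in $R$ for the two rings.

Section \ref{sec5} proves Theorem \ref{thm3} by adapting known devices to the degenerate problem. These are the symmetry-breaking argument of Lopes \cite{Lo}, the reflection argument of Pacella \cite{Pa}, the boundary identity of Casten and Holland \cite{CH}, and a diameter estimate of the kind used by Turkington \cite{Tu}. The analogue of part (i) for least-energy solutions of the Lin--Ni--Takagi equation is due to C.-S. Lin \cite{Lin}.

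\section{Radially Monotone Solutions}\label{sec2}

Apart from the mass constraint, \eqref{ss} is invariant under multiplication by positive numbers. We drop that constraint in this section and the next. We also consider radial solutions on shells $a\le r\le b$, with $v'(a)=v'(b)=0$. Throughout,
\[\rho=r^{n-1},\qquad q=\rho v',\qquad z=\Delta v=v-u .\]

\begin{lemma}\label{basic}
Let $(u,v)$ be a nonconstant radial solution. Then $\chi>1$. At every critical point of $v$, including the endpoints, $z\ne0$; hence the critical points are nondegenerate and finite in number. For each peak there is $c>0$ such that $u=\chi(v-c)_+$ between that peak and the adjacent valleys.
\end{lemma}

\begin{proof}
The function $u$ is continuous, has derivative $\chi v'$ on $S$, and vanishes elsewhere. So it is Lipschitz, $u'=\chi\one_Sv'$ a.e., and
\begin{equation}\label{qz}
q'=\rho z,\qquad z'=(1-\chi\one_S)\,q/\rho .
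\end{equation}
If $q$ and $z$ vanish at the same point, they vanish identically. (At $r=0$, apply Gronwall's inequality, using $|q/\rho|\le r\max_{[0,r]}|z|$.) At a critical point, $v''=z$ if $r>0$, and $v''(0)=z(0)/n$. This proves nondegeneracy. Integration by parts gives $\int\rho z^2\,dr=\int(\chi\one_S-1)q^2/\rho\,dr$, so $\chi>1$.

At a peak, $z<0$, so $u>v>0$. Between the peak and an adjacent valley $u$ is monotone, so it is positive exactly on a subinterval containing the peak. Hence $u=\chi(v-c)_+$ there. If $u=0$ at the valley, then $c\ge v>0$ at that point. Otherwise $0<z=\chi c-\omega^2v$ at the valley, and again $c>0$.
\end{proof}

Assume $\chi>1$ from now on. On an interval where $u=0$ we have $z=v$ and $\Delta z=z$. On an interval where $u=\chi(v-c)$ we have
\begin{equation}\label{wet}
\Delta z=-\omega^2z,\qquad v=\frac{\chi c-z}{\omega^2},\qquad u=\frac{\chi}{\omega^2}(c-z).
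\end{equation}

\begin{lemma}\label{mono}
Let $0\le a<b$.

(i) If a nonconstant monotone solution on $[a,b]$ exists, then $b\ge T(a)$. Equality holds if and only if $u>0$ in $(a,b)$.

(ii) Let $b\ge T(a)$. Up to a positive factor, there is exactly one increasing and exactly one decreasing nonconstant solution on $[a,b]$ with $u=0$ at its valley.
\end{lemma}

\begin{proof}
(i) The function $\eta=-\rho Z_a'$ is positive on $(a,T(a))$. By \eqref{qz},
\[(z\eta-\omega^2Z_aq)'=\chi\one_{\{u=0\}}\,q\eta/\rho .\]
Suppose $b\le T(a)$. Integration gives $z(b)\eta(b)=\chi\int_{\{u=0\}}q\eta/\rho\,dr$. The sign of $z(b)$ is opposite to the sign of $q$ in $(a,b)$, so both sides vanish. Thus $b=T(a)$ and $u>0$ in $(a,b)$. Conversely, if $u>0$ in $(a,b)$, then $z=z(a)Z_a$ by \eqref{wet}, and $b=T(a)$.

(ii) If $b=T(a)$, then $z$ is a multiple of $Z_a$, and $c$ is the value of $z$ at the valley. This gives the claim.

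Let $b>T(a)$. Denote the valley by $e$ and the peak by $p$, so that $\{e,p\}=\{a,b\}$. By (i), $u$ vanishes exactly between $e$ and some $s\in(a,b)$. There $v$ is a positive multiple of $V_e$. Between $s$ and $p$, the function $z$ is a negative multiple of $Z_p$ and is monotone, and $z(s)=c>0$.

Hence $s$ lies in the open interval $\mathcal J$ bounded by the first zero and the next critical point of $Z_p$, counted from $p$ towards $e$. Since $b>T(a)$, the closure of $\mathcal J$ lies in $(a,b)$. By \eqref{wet}, the two parts fit together to a solution exactly when $y_1(s)=y_2(s)$, where
\[y_1=\frac{V_e'}{V_e},\qquad y_2=-\frac{Z_p'}{\omega^2Z_p}.\]
On $\mathcal J$ these functions have the same sign. The first is bounded and bounded away from zero. The second tends to $0$ at one end and to infinity at the other. So a root exists. Furthermore,
\begin{equation}\label{ric}
y_1'=1-y_1^2-\frac{n-1}ry_1,\qquad y_2'=1+\omega^2y_2^2-\frac{n-1}ry_2 .
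\end{equation}
At each root $(y_2-y_1)'=\chi y_1^2>0$. The root is therefore simple and unique.
\end{proof}

\begin{lemma}\label{compact}
Fix $\chi$. Let $(u_j,v_j)$ be radial solutions in balls of radii $R_j\to R>0$, with $\max v_j=1$ and $\min u_j=0$. After dilation to $[0,R]$, a subsequence converges in $C^0\times C^2$ to a nonconstant solution. For large $j$, its terms have the same $k$ and the same sign of $v''(0)$ as the limit.
\end{lemma}

\begin{proof}
Lemma \ref{basic} gives $0\le u_j\le\chi$. So $z_j$, $v_j'$ and $u_j'$ are uniformly bounded, and along a subsequence $u_j$, $v_j$ and $z_j$ converge uniformly. The formulas $v'/r=r^{-n}\int_0^r\rho z$ and $v''=z-(n-1)v'/r$ give convergence of $v_j$ in $C^2$. The limit is a solution with $\max v=1$ and $\min u=0$, so it is not constant. The last assertion follows because its critical points are nondegenerate.
\end{proof}

\section{Radially Non-Monotone Solutions}\label{sec3}

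\subsection{Oscillating Tails and Isolated Rings}

\begin{lemma}\label{tail}
Let $a<R$ be a valley, and suppose that $u>0$ immediately to the right of $a$. Then $z=z(a)Z_a$ and $u>0$ on $(a,R]$, and the subsequent critical points are $T(a),T^2(a),\dots$. Conversely, if $0<z(a)\le c$, then $z=z(a)Z_a$ and \eqref{wet} define a solution on every interval $[a,T^j(a)]$, $j\geq1$.
\end{lemma}

\begin{proof}
We have $(Z_a'^2+\omega^2Z_a^2)'=-2(n-1)Z_a'^2/r$, so $|Z_a|<1$ on $(a,\infty)$. Since $0<z(a)\le c$, the expression for $u$ in \eqref{wet} stays positive for all $r>a$.
\end{proof}

\begin{lemma}\label{ring}
There is a continuous, strictly increasing function $\Phi>T^2$ on $[0,\infty)$ with the following property. Let $b\ge T^2(a)$. Up to a positive factor, there is exactly one solution on $[a,b]$ that has valleys at $a$ and $b$, has one critical point in between, and satisfies $u(a)=0$. For this solution, $u(b)=0$ if and only if $b\ge\Phi(a)$, and $u$ vanishes on an interval ending at $b$ if and only if $b>\Phi(a)$.
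\end{lemma}

\begin{proof}
\emph{Step 1: a shooting problem.} By Lemma \ref{basic}, the function $w=v/c$ must solve
\begin{equation}\label{w}
\Delta w=-F'(w),\qquad F(t)=\frac\chi2(t-1)_+^2-\frac12t^2,
\end{equation}
with $w(a)=\gamma\in(0,1]$ and $w'(a)=0$. Consider this initial value problem, and write $z=\Delta w$. The function $H=\frac12w'^2+F(w)$ satisfies $H'=-(n-1)w'^2/r$, and $H(a)=-\gamma^2/2$. Hence $\gamma<w\le C$ and $|w'|\le C$ for $r>a$, with $C$ independent of $\gamma$.

For $\gamma<1$, we have $w=\gamma V_a$ until $w$ reaches $1$, at a point $\alpha$. After that \eqref{wet} applies. The function $z$ decreases from $1$ to a negative minimum, at the peak $p$, and then increases. There are two possibilities.
\begin{itemize}
\item $z$ reaches its next critical point $b$ with $z(b)\le1$. In this case we put $\beta=b$.
\item $z$ crosses the value $1$ at a point $\beta$. Beyond $\beta$ we have $(\rho w')'=\rho w\ge\rho\gamma$ as long as $w<1$, so $w$ reaches a valley $b>\beta$ with $w(b)<1$.
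\end{itemize}
In both cases $z(b)>0$, and $z$ has exactly two zeros in $[a,b]$, at points $\zeta_1\in(\alpha,p)$ and $\zeta_2\in(p,\beta)$.

Write $b=b(a,\gamma)$ and $g(a,\gamma)=w(b)$. For $\gamma=1$, Lemma \ref{tail} gives $b=T^2(a)$ and $g>1$. Since the critical points are nondegenerate, $b$ and $g$ are continuous on $[0,\infty)\times(0,1]$.

As $\gamma\to0$ we have $\alpha\to\infty$, so $b\to\infty$. Moreover, $\int_a^b|w'|\le2C$, so for each fixed $\Lambda>a$ and small $\gamma$,
\[\int_a^b\frac{w'^2}{r}\,dr\le\gamma^2\int_a^\Lambda\frac{V_a'^2}{r}\,dr+\frac{2C^2}{\Lambda}.\]
Thus $F(g)=H(b)\to0$. Since $F$ is strictly decreasing on $[0,\chi/\omega^2]$ and $g$ lies in this interval, $g\to0$.

\emph{Step 2: $\partial_\gamma b<0$ and $\partial_\gamma g>0$ for $0<\gamma<1$.} The function $F'$ is Lipschitz and is smooth away from $1$, and $w$ takes the value $1$ only at isolated points. By dominated convergence in the integral form of \eqref{w}, $w$ and $w'$ are $C^1$ in $\gamma$. The derivative $\phi=\partial_\gamma w$ satisfies
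\[\Delta\phi=(1-\chi\one_{\{w>1\}})\phi,\qquad\phi(a)=1,\quad\phi'(a)=0 .\]
We have $\partial_\gamma b=-\phi'(b)/z(b)$ and $\partial_\gamma g=\phi(b)$. So we must show that $\phi'(b)>0$ and $\phi(b)>0$.

First, $\phi$ has at least two zeros in $(a,b)$. Indeed, differentiating \eqref{w} gives
\[\big(\rho(w''\phi-w'\phi')\big)'=(n-1)r^{n-3}w'\phi .\]
Suppose $\phi$ has no zero in $(a,p)$, or none in $(p,b)$. Integrate over that interval. The right side has the strict sign of $w'\phi$. Since $w'$ vanishes at both ends, the boundary terms have the opposite sign or are zero. This is impossible.

Next let $W=\rho(\phi'z-\phi z')$, so that $(\phi/z)'=W/(\rho z^2)$. On each of $(a,\alpha)$, $(\alpha,\beta)$ and $(\beta,b)$, the functions $\phi$ and $z$ solve the same linear equation, so $W$ is constant there. On $(a,\alpha)$ we have $\phi=z/\gamma$ and $W=0$. The jumps of $z'=(1-\chi\one_{\{w>1\}})w'$ then give
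\[W=W_1:=\chi(\rho\phi w')(\alpha)>0\ \text{ on }(\alpha,\beta),\qquad W=W_2:=W_1-\chi(\rho\phi w')(\beta)\ \text{ on }(\beta,b).\]
Consequently $\phi>0$ on $[a,\zeta_1)$, $\phi$ does not vanish at $\zeta_1$ or $\zeta_2$, and it has at most one zero in $(\zeta_1,\zeta_2)$. So $\phi$ has a zero in $(\zeta_2,b)$.

Suppose that $\beta<b$ and $W_2\le0$. Since $w'(\beta)<0$, this forces $\phi(\beta)<0$. But then $\phi/z$ attains its maximum over $(\zeta_2,b]$ at $\beta$, and this maximum is negative. That contradicts the zero just found.

Hence $W>0$ up to $b$ in all cases. Since $z'(b)=0$, we get $\phi'(b)>0$. Since $\phi/z$ is strictly increasing on $(\zeta_2,b]$ and vanishes inside, we get $\phi(b)>0$.

\emph{Step 3: conclusion.} The map $b(a,\cdot)$ is a decreasing bijection of $(0,1]$ onto $[T^2(a),\infty)$. This proves existence and uniqueness. There is exactly one $\gamma_*(a)\in(0,1)$ with $g(a,\gamma_*(a))=1$, and it depends continuously on $a$. Put $\Phi(a)=b(a,\gamma_*(a))$. Then $\Phi>T^2$, and $g<1$, $g=1$ or $g>1$ according as $b>\Phi(a)$, $b=\Phi(a)$ or $b<\Phi(a)$.

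Finally, $a$ is the second critical point to the left of $\Phi(a)$ of the solution of \eqref{w} with $w=1$ and $w'=0$ at $\Phi(a)$. So $\Phi$ is injective. Being continuous, with $\Phi(a)>a$, it is strictly increasing.
\end{proof}

\begin{remark}
The function $\Phi$ can be computed from Bessel functions. By \eqref{wet}, $b=\Phi(a)$ holds exactly when there is $\alpha\in(T^{-2}(b),T^{-1}(b))$ with $\alpha>a$, $Z_b(\alpha)=1$ and $Z_b'(\alpha)=-\omega^2V_a'(\alpha)/V_a(\alpha)$.
\end{remark}

\subsection{Higher-Order Modes}

\begin{proof}[Proof of Theorem \ref{thm1}]
For a state in $\Sigma_k^\pm$, Lemma \ref{mono}(i) gives $r_{i+1}\ge T(r_i)$ for all $i$. Hence $\chi\ge\chi_k$. If $\chi=\chi_k$, all these inequalities are equalities, so $u>0$ except possibly at valleys. Then $u-\chi v$ is constant and $v-\bar u$ is a multiple of $Z_0$. The successive extrema of $Z_0$ decrease in modulus, so the condition $u\ge0$ gives the range in \eqref{segment}. Part (i) will follow once (ii) is proved, because $(\bar r_i)\in\mathcal P_k^\pm$.

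From now on let $\chi>\chi_k$, that is, $\bar r_0>0$.

\emph{The valleys satisfy \eqref{P}.} The inequalities $r_{i+1}\ge T(r_i)$ give $r_i\le\bar r_i$ and $r_1\ge T(0)$. If $u(r_i)>0$ at a valley, then $r_i=\bar r_i$ by Lemma \ref{tail}.

In particular, $u$ vanishes at the first valley, which is $r_0$ or $r_1$. Otherwise we would have $0=\bar r_0$, or $T(0)=r_1=\bar r_1$, and both mean $\chi=\chi_k$.

If $u(r_i)=0$ at a later valley, then $u(r_{i-2})=0$ by Lemma \ref{tail}, and $r_i\ge\Phi(r_{i-2})$ by Lemma \ref{ring}. Thus \eqref{P} holds.

\emph{Each point of $\mathcal P_k^\pm$ comes from exactly one state.} Put $r_k=R$. Condition \eqref{P} implies $r_i\ge T^2(r_{i-2})$ for any two consecutive valleys. It also implies $R\ge T(r_{k-1})$ if $r_{k-1}$ is a valley. We build the solution from left to right.

If the first valley is $r_1$, Lemma \ref{mono}(ii) determines the solution on $[0,r_1]$ up to a factor. If the first valley is $r_0$, we start from $u(0)=0$ and an arbitrary $v(0)>0$.

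Suppose the solution is known up to a valley $a<R$ with $u(a)=0$. If there is a further valley, Lemma \ref{ring} gives exactly one continuation to it with the given value $v(a)$. If there is none, Lemma \ref{mono}(ii) gives exactly one continuation to $R$. The junction is $C^2$, because $v'=0$ and $u=0$ on both sides of it.

This process stops before $R$ only if it reaches an interior valley $r_i$ with $u(r_i)>0$. Then $r_i<\Phi(r_{i-2})$, so \eqref{P} forces $r_i=\bar r_i$. It follows that all later valleys are at $\bar r_j$ as well. Lemma \ref{tail} gives the unique continuation, and its critical points are $\bar r_{i+1},\dots,\bar r_k=R$, as required. The mass fixes the one remaining factor.

\emph{Topology.} By Lemma \ref{compact} and a rescaling to mass $M$, the set $\Sigma_k^\pm$ is compact. The valleys are nondegenerate, so they depend continuously on the state. A continuous bijection from a compact space onto $\mathcal P_k^\pm$ is a homeomorphism. This proves (ii).

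To contract $\mathcal P_k^\pm$, increase the last coordinate linearly to its upper bound $\bar r_i$, then the preceding one, and so on. Increasing $r_i$ preserves its own constraint. It also preserves the constraint on $r_{i+2}$, which already equals $\bar r_{i+2}$. No other constraint involves $r_i$. So $\mathcal P_k^\pm$ contracts to the point $(\bar r_i)$.

If $\chi_k<\chi\le\chi_{k+1}$, the solution set is thus the disjoint union of $2k+1$ compact contractible sets. They are the $\Sigma_j^\pm$ with $1\le j\le k$, and either the constant state or, for $\chi=\chi_{k+1}$, the segment \eqref{segment}. This proves (iii).

\emph{Supports.} Each gap between two components of $\bar S$ lies between consecutive peaks and contains exactly one valley. If an interior valley $r_i$ is not in a gap, then $u>0$ immediately to its right. By Lemma \ref{tail}, there is then no later gap, and $r_j=\bar r_j$ for all $j\geq i$. So the gaps contain the first $N-1$ interior valleys $a_1<\dots<a_{N-1}$. By (ii), these determine the state.

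They satisfy $a_1\ge T(0)$, $a_{j+1}\ge\Phi(a_j)$ and $T(a_{N-1})\le R$. Hence $T\circ\Phi^{N-2}\circ T(0)\le R$. If equality held, all these inequalities would be equalities. By Lemmas \ref{mono}(i) and \ref{ring}, $u$ would then be positive on both sides of $a_{N-1}$, which is false.

Conversely, suppose $T\circ\Phi^{N-2}\circ T(0)<R$. Take $k=2N-2$ and $r_i=\ell_i$ for $i\in I_k^-$. Since $\Phi>T^2$, we have $\chi>\chi_k$ and $r_i<\bar r_i$ for all these $i$. So this is a point of $\mathcal P_k^-$, and by Lemma \ref{tail} each of its $N-1$ valleys lies in a gap.
\end{proof}

\section{Hierarchy of Free Energies}\label{sec4}

\subsection{Local Minimizers}

Expanding in Neumann eigenfunctions, each of which is bounded, gives $\int uGu\le\frac1{2\chi}\|u\|_2^2+CM^2$ on $\mathcal A$. The operator $G$ is compact on $L^2$. Hence $E$ attains its minimum on every nonempty closed convex subset of $\mathcal A$.

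For $u\in\mathcal A$, let $\Pi u$ be the $L^2$ projection of $\chi Gu$ onto $\mathcal A$. Thus $\Pi u=\chi(Gu-c)_+$, where $c$ is fixed by the mass. Since $\mathcal E(\,\cdot\,,Gu)$ equals $\frac1\chi\|\cdot-\chi Gu\|_2^2$ plus a constant,
\begin{equation}\label{Pi}
E(\Pi u)\le\mathcal E(\Pi u,Gu)\le E(u)-\tfrac1\chi\|u-\Pi u\|_2^2 .
\end{equation}

\begin{lemma}\label{second}
Let $\chi>1$, let $u$ be a local minimizer of $E$ on $\mathcal A$, and let $v=Gu$. Then $u=\chi(v-c)_+$ with $c>0$, $v\in W^{3,p}(B)$ for all $p<\infty$, and $E(u)=-cM$. Moreover,
\begin{equation}\label{Q}
Q(\phi):=\int_B(|\nabla\phi|^2+\phi^2)-\chi\int_S\phi^2\ge0\qquad\text{for all }\phi\in H^1(B)\text{ with }\int_S\phi=0 .
\end{equation}
If equality holds, then $\Delta\phi=(1-\chi\one_S)\phi$ in $B$ and $\partial_\nu\phi=0$ on $\partial B$. The same statements hold for local minimizers among radial densities, with $\phi$ radial.
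\end{lemma}

\begin{proof}
Since $\mathcal A$ is convex, $\int(u-\chi v)(\tilde u-u)\ge0$ for all $\tilde u\in\mathcal A$. This says that $u=\Pi u$. The regularity follows by bootstrapping, and $E(u)=\int u(u/\chi-v)=-cM$. If $c\le0$, then $u\ge\chi v$, which contradicts $\int u=\int v$.

Perturb $u$ by a bounded function $\eta$ of mean zero supported in $\{u\geq\delta\}$, $\delta>0$. The first variation vanishes, so $\frac1\chi\int\eta^2\ge\int\eta G\eta$. By density, this holds for all $\eta\in L^2(S)$ of mean zero. Take $\eta=\chi\one_S\phi$ and use $\int\eta G\eta\ge2\int\eta\phi-\|\phi\|_{H^1}^2$. This gives \eqref{Q}.

If equality holds, the associated bilinear form satisfies $Q(\phi,\psi)=\lambda\int_S\psi$ for all $\psi\in H^1$ and some constant $\lambda$. Now $Q(\phi,v)=\int\phi(u-\chi\one_Sv)=-\chi c\int_S\phi=0$. Hence $\lambda=0$.
\end{proof}

\subsection{The Inner Ring and the Outer Ring}

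\begin{proposition}\label{inout}
For every $\chi>\chi_1$ we have $E(u^-)<E(u^+)$.
\end{proposition}

\begin{proof}
Fix $\chi>1$ and let the radius $R$ vary in $(R_1,\infty)$, where $R_1=T(0)$. Normalize both rings by $c=1$. They become solutions $w^\pm$ of \eqref{w} on $[0,R]$. Put
\[m^\pm(R)=\int_0^R\rho\,\chi(w^\pm-1)_+\,dr,\qquad D^\pm(R)=\int_0^R\rho\,(1-w^\pm)_+\,dr .\]
After rescaling to mass $M$, we have $E(u^\pm)=-M^2/(|\mathbb S^{n-1}|m^\pm)$. Also $m^\pm=\int_0^R\rho w^\pm$ and $w=(w-1)_++1-(1-w)_+$, so
\begin{equation}\label{mD}
\frac{\omega^2}{\chi}m^\pm=\frac{R^n}n-D^\pm .
\end{equation}
It therefore suffices to prove that $D^->D^+$.

Let $\alpha$ be the point where $w^+=1$, and let $z=\Delta w^+$. Define
\[\kappa=(w^+)'(\alpha),\qquad A=-z(R),\qquad \epsilon=w^-(R)\in(0,1),\qquad s=\sqrt{1-\epsilon^2}.\]

\emph{Step 1: derivatives in $R$.} The matching root in Lemma \ref{mono} is simple. So it, and with it $w^\pm(0)$, is a $C^1$ function of $R$. As in Lemma \ref{ring}, it follows that $w^\pm$ and $(w^\pm)'$ are $C^1$ in $R$.

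Testing \eqref{w} with $w$ gives $m=\int_0^R\rho\,(w'^2-2F(w))\,dr$. When we differentiate in $R$, the interior terms vanish by \eqref{w} and the Neumann condition. Hence $dm/dR=-2\rho(R)F(w(R))$.

We have $2F(\epsilon)=-\epsilon^2$, and $\chi+2\omega^2F(t)=(\chi-\omega^2t)^2$ for $t\ge1$. So \eqref{mD} yields
\begin{equation}\label{dD}
\chi\frac{dD^-}{dR}=\rho(R)(1+\omega^2s^2),\qquad \chi\frac{dD^+}{dR}=\rho(R)A^2 .
\end{equation}

\emph{Step 2: a bound for $A$.} On $[\alpha,R]$ we have $\Delta z=-\omega^2z$, and $z$ decreases from $1$ to $-A$. Its right derivative at $\alpha$ is $-\omega^2\kappa$. Let $\zeta$ be its zero, and put $K=z^2+z'^2/\omega^2$. Then
\[(\rho K)'=\rho'\Big(z^2-\frac{z'^2}{\omega^2}\Big)=-\frac{n-1}{\omega^2r}(\rho zz')' .\]
On $[\alpha,\zeta]$ the middle expression is at most $\rho'$. Hence $(\rho K)(\zeta)\le\rho(\zeta)+\omega^2\rho(\alpha)\kappa^2$.

On $[\zeta,R]$ we have $zz'\geq0$, and $zz'$ vanishes at both ends. Integrating the last expression by parts gives
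\[(\rho K)(R)-(\rho K)(\zeta)=-\frac{n-1}{\omega^2}\int_\zeta^R\frac{\rho zz'}{r^2}\,dr<0 .\]
Thus $\rho(R)A^2<\rho(R)+\omega^2\rho(\alpha)\kappa^2$. By \eqref{dD},
\begin{equation}\label{key}
\chi\frac{d}{dR}(D^--D^+)>\omega^2\big(\rho(R)s^2-\rho(\alpha)\kappa^2\big).
\end{equation}

\emph{Step 3: if $D^-\ge D^+$, the right side of \eqref{key} is nonnegative.} For $0\le t<1$ let
\[\Psi(t)=\operatorname{artanh}t-t=\int_0^t\frac{\tau^2}{1-\tau^2}\,d\tau .\]
Where $w^-<1$, the monotonicity of $H$ gives $|(w^-)'|^2\ge(w^-)^2-\epsilon^2$. Therefore
\begin{equation}\label{Dm}
D^-\le\rho(R)\int_\epsilon^1\frac{1-t}{\sqrt{t^2-\epsilon^2}}\,dt=\rho(R)\Psi(s).
\end{equation}

For the outer ring let $y=V_0'/V_0$. By \eqref{ric}, $0\le y<1$ and $(\rho y)'=\rho(1-y^2)$. Also $y(\alpha)=\kappa$ and $\int_0^\alpha\rho w^+=\rho(\alpha)\kappa$. Hence $D^+=\int_0^\alpha\rho y^2\,dr$. Using \eqref{ric} again,
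\[(\rho\Psi(y))'=\rho y^2+\rho'\Big(\Psi(y)-\frac{y^3}{1-y^2}\Big)\le\rho y^2,\]
and so
\begin{equation}\label{Dp}
\rho(\alpha)\Psi(\kappa)\le D^+ .
\end{equation}

Assume $D^-\ge D^+$. If $\kappa\le s$, then clearly $\rho(\alpha)\kappa^2\le\rho(R)s^2$. If $\kappa>s$, we use \eqref{Dm}, \eqref{Dp} and the fact that $t^2/\Psi(t)$ is decreasing:
\[\rho(\alpha)\kappa^2=\rho(\alpha)\Psi(\kappa)\frac{\kappa^2}{\Psi(\kappa)}\le\rho(R)\Psi(s)\frac{s^2}{\Psi(s)}=\rho(R)s^2 .\]

\emph{Step 4: conclusion.} Let $R\downarrow R_1$. By Lemma \ref{compact}, the rings converge after normalization to monotone solutions on $[0,R_1]$ with $\min u=0$. The constant $c=v-u/\chi$, evaluated at the peak, converges too, and its limit is positive.

By Lemma \ref{mono}(i), the limits of $w^\pm$ have minimum $1$, and the limit of $z$ is $Z_0$. Hence $D^\pm\to0$ and $A\to|Z_0(R_1)|<1$. By \eqref{dD}, $D^->D^+$ for $R$ slightly larger than $R_1$.

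If $D^--D^+$ had a first zero in $(R_1,\infty)$, its derivative there would be nonpositive. By \eqref{key} and Step 3, that derivative is positive. So $D^->D^+$ for all $R>R_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We begin with (iii), which extends \cite[Theorem 1.3(iii)]{CKW}. Let $\Omega_i$ be the shells between consecutive critical points, $m_i$ their masses, and $c_i$ the constants of Lemma \ref{basic}. On $\Omega_i$ we have $v=u/\chi+\min\{v,c_i\}$ and $\int_{\Omega_i}v=m_i$. Hence $\omega^2m_i/\chi\le c_i|\Omega_i|$, strictly if $u$ vanishes on an open subset of $\Omega_i$. By the Cauchy--Schwarz inequality,
\[E(u)=-\sum_ic_im_i\le-\frac{\omega^2}\chi\sum_i\frac{m_i^2}{|\Omega_i|}\le-\frac{\omega^2M^2}{\chi|B|}=E(\bar u).\]
If $u$ vanishes on no open set, then $u-\chi v\equiv(1-\chi)\bar u$. The state is then the constant or one of \eqref{segment}, and equality holds. With Proposition \ref{inout}, this proves (iii).

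Let $u$ be a local minimizer among radial densities. It is not constant, because $\phi=Z$, the first nonconstant radial Neumann eigenfunction, would give $Q(\phi)=(\chi_1-\chi)\int\phi^2<0$.

Suppose $u\in\Sigma_k^\pm$ with $k\ge2$. The radial functions $\phi_1=v'\one_{(r_0,r_1)}$ and $\phi_2=v'\one_{(r_1,r_2)}$ lie in $H^1(B)$ and have disjoint supports. Since $\Delta v'=(1-\chi\one_S+(n-1)r^{-2})v'$, we get
\[Q(\phi_i)=-(n-1)\int_B\frac{\phi_i^2}{|x|^2}<0 .\]
Some nonzero linear combination of $\phi_1$ and $\phi_2$ has zero integral over $S$, which contradicts \eqref{Q}. So $u=u^\pm$. A radial minimizer exists, and Proposition \ref{inout} now gives (i).

It remains to show that $u^+$ is a strict local minimizer. Let $\mathcal A^+$ be the closed convex set of radial nondecreasing densities in $\mathcal A$. The operator $G$ preserves radial monotonicity: for smooth $u$, apply the maximum principle to $-\Delta v'+(1+(n-1)r^{-2})v'=u'$, and then approximate. So $\Pi$ maps $\mathcal A^+$ into itself.

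By \eqref{Pi}, a minimizer on $\mathcal A^+$ is a fixed point of $\Pi$, hence a steady state. By (iii) it is not constant. So $u^+$ is the unique minimizer on $\mathcal A^+$.

The constant $c$ in $\Pi u$ depends continuously on $u\in L^2$. Elliptic bootstrapping therefore gives an integer $j$ such that $u\mapsto G\Pi^ju$ is continuous from $L^2$ to $C^2([0,R])$ on radial densities. The only critical points of $Gu^+$ are $0$ and $R$, and they are nondegenerate. So for radial $u$ near $u^+$, the function $G\Pi^ju$ is increasing, and $\Pi^{j+1}u\in\mathcal A^+$. Then
\[E(u)\ge E(\Pi^{j+1}u)\ge E(u^+).\]
By \eqref{Pi}, equality forces $u=\Pi^{j+1}u=u^+$.
\end{proof}

\section{Non-radial Solutions: Boundary Spikes}\label{sec5}

The existence of a minimizer was shown in Section \ref{sec4}. Let $\chi>\chi_*$, let $u$ be any local minimizer on $\mathcal A$, and write $v_j=\partial_jv$. By Lemma \ref{second}, $v_j\in W^{2,p}$ and $\Delta v_j=(1-\chi\one_S)v_j$. Hence
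\begin{equation}\label{Qvj}
Q(v_j,\psi)=\int_{\partial B}\psi\,\partial_\nu v_j\qquad\text{for all }\psi\in H^1(B).
\end{equation}

\subsection{Shape of the Local Minimizers}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
\emph{Step 1: $u$ is not radial.} The set $B\setminus S$ has positive measure. Otherwise an eigenfunction $\phi$ for $\mu$ would have $\int_S\phi=0$ and $Q(\phi)=(\chi_*-\chi)\int\phi^2<0$. In particular, $u$ is not constant.

Suppose $u$ is radial. Then $v_1=v'(r)x_1/r$ vanishes on $\partial B$ and is odd in $x_1$. So $Q(v_1)=0$ and $\int_Sv_1=0$. The equality case of Lemma \ref{second} gives $\partial_\nu v_1=0$, that is, $v''(R)=0$. This contradicts Lemma \ref{basic}.

\emph{Step 2: axial symmetry.} For a unit vector $e$, let $\sigma_e$ be the reflection in $e^\perp$. Put $B_e=\{x\in B:x\cdot e>0\}$ and $h=v-v\circ\sigma_e$. Convexity of $t\mapsto(t-c)_+$ gives
\[-\Delta h+h=u-u\circ\sigma_e\le\chi\one_Sh .\]
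Testing with $\phi_\pm=h_+\one_{B_{\pm e}}\in H^1(B)$ yields $Q(\phi_\pm)\le0$.

Suppose $h$ changes sign in $B_e$. Since $h$ is odd under $\sigma_e$, both $\phi_+$ and $\phi_-$ are nonzero. Some nonzero combination $\phi$ of them has $\int_S\phi=0$ and $Q(\phi)\le0$. By Lemma \ref{second}, $\Delta\phi=(1-\chi\one_S)\phi$. On each half-ball, $\phi$ has one sign and vanishes at interior points. The strong maximum principle gives $\phi\equiv0$, a contradiction.

So $h$ has one sign in $B_e$. It solves a linear equation with a bounded potential, and $\partial_\nu h=0$ on $\partial B$. By the strong maximum principle and Hopf's lemma, either $h\equiv0$, or $h$ has no zero in $\bar B\cap\{x\cdot e>0\}$.

Let $\xi=\int_Bx\,v\,dx$. Then $\xi\cdot e=\int_{B_e}(x\cdot e)h$, so the sign of $h$ on $B_e$ is that of $\xi\cdot e$. Step 1 shows that $\xi\ne0$, and we rotate so that $\xi=|\xi|e_1$. Given $x\ne y$ with $|x|=|y|\le R$, take $e=(x-y)/|x-y|$. We find that $v(x)-v(y)$ has the sign of $x_1-y_1$. This is the asserted symmetry and monotonicity on spheres.

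\emph{Step 3: $v_1>0$ in $B$.} On $\partial B$ the gradient of $v$ is tangential. By Step 2 it is not identically zero there, and $v_1\ge0$ on $\partial B$. Differentiating $x\cdot\nabla v=0$ along $\nabla v$ on $\partial B$, and using \eqref{Qvj}, we obtain
\[\sum_{j=1}^nQ(v_j)=-\frac1R\int_{\partial B}|\nabla v|^2<0 .\]
For $j\ge2$, the function $v_j$ is odd in $x_j$ and $S$ is symmetric, so $Q(v_j)\ge0$. Hence $Q(v_1)<0$.

The function $\psi=\max\{-v_1,0\}$ lies in $H_0^1(B)$. By \eqref{Qvj}, $Q(v_1,\psi)=0$ and $Q(\psi)=-Q(v_1,\psi)=0$. Choose $(s,t)\ne(0,0)$ with $\int_S(sv_1+t\psi)=0$. Then
\[0\le Q(sv_1+t\psi)=s^2Q(v_1),\]
so $s=0$ and $\int_S\psi=0$. Thus $\psi=0$ on $S$, and $\|\psi\|_{H^1}^2=Q(\psi)=0$. Hence $v_1\ge0$, and the strong maximum principle gives $v_1>0$ in $B$.

\emph{Step 4: the peak.} From any point of $\bar B\setminus\{P\}$, move in the direction $e_1$ as far as $\bar B$ allows, and then along a meridian to $P$. The function $v$ increases strictly along this path. So $P$ is its only local maximum point, and $S=\{v>c\}$ is connected.

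In the same way, $-P$ is its only minimum point. Since $B\setminus S$ has positive measure, $v(-P)<c$, and $u$ vanishes near $-P$.
\end{proof}

\subsection{Asymptotic Behavior in the Limit of $\chi\to\infty$}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
By homogeneity we take $M=1$. Put $\varepsilon=\chi^{-1/2}$, and let $u$ be a global minimizer, so that $c=-\min_{\mathcal A}E$. Constants depend only on $n$ and $R$, and $G(x,y)$ denotes the kernel of $G$.

\emph{The case $n=2$.} In complex notation, the function
\[\Gamma(x,y)=-\frac1{2\pi}\ln|x-y|-\frac1{2\pi}\ln|R^2-x\bar y|+\frac{|x|^2}{4\pi R^2}\]
satisfies $-\Delta_x\Gamma=\delta_y-1/|B|$ and the Neumann condition. It is bounded in $L^2$ uniformly in $y$, so $G-\Gamma$ is bounded by elliptic regularity. Since $|R^2-x\bar y|\ge R|x-y|$, we have $G(x,y)\le-\frac1\pi\ln|x-y|+C$.

If $x$ and $y$ are within distance $\varepsilon$ of $P$, then $G(x,y)\ge\frac1\pi\ln\frac1\varepsilon-C$. Evaluating $E$ at the normalized indicator function of $B\cap B_\varepsilon(P)$ gives
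\begin{equation}\label{clow}
c\ge\frac1\pi\ln\frac1\varepsilon-C .
\end{equation}
The upper bound on $G$ and the Cauchy--Schwarz inequality give, for all $x\in\bar B$,
\begin{equation}\label{vup}
v(x)\le\frac1\pi\ln\frac1\varepsilon+C+C\varepsilon\|u\|_2-\frac1\pi\int_B\Big(\ln\frac{|x-y|}\varepsilon\Big)_+u(y)\,dy .
\end{equation}
Hence $\varepsilon^2\|u\|_2^2=\int uv-c\le C+C\varepsilon\|u\|_2$, and so $\varepsilon\|u\|_2\le C$.

For $x\in S$ we have $v(x)>c$. Then \eqref{clow} and \eqref{vup} show that $c=\frac1\pi\ln\frac1\varepsilon+O(1)$, that $u(x)=\chi(v(x)-c)\le C\chi$, and that the integral in \eqref{vup} is bounded. So for some constant $\Lambda$, every ball $B_{\Lambda\varepsilon}(x)$ with $x\in S$ carries more than half of the mass. Any two such balls meet, and therefore $\operatorname{diam}S\le2\Lambda\varepsilon$.

\emph{The case $n\ge3$.} The Neumann heat kernel of $B$ is at most $C\max\{t^{-n/2},1\}e^{-|x-y|^2/(Ct)}$; see \cite[Theorem 3.2.9]{Da}. Integrating against $e^{-t}\,dt$ gives $G(x,y)\le C|x-y|^{2-n}$.

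For $\delta<R$, let $\psi=(1-|x|/\delta)_+$ and $\tilde u=\psi/\int\psi$. Since $\int\tilde uG\tilde u\ge(\int\tilde u\psi)^2/\|\psi\|_{H^1}^2$, we have
\[E(\tilde u)\le C\varepsilon^2\delta^{-n}-C^{-1}\delta^{2-n}.\]
Taking $\delta$ to be a large multiple of $\varepsilon$ gives $c\ge c_0\varepsilon^{2-n}$ with $c_0>0$.

Next, for every $\delta>0$,
\[\varepsilon^2\|u\|_\infty\le\|v\|_\infty\le C(\delta^2\|u\|_\infty+\delta^{2-n}).\]
Taking $\delta$ to be a small multiple of $\varepsilon$ gives $\|u\|_\infty\le C\varepsilon^{-n}$ and $c\le\|v\|_\infty\le C\varepsilon^{2-n}$.

For $x\in S$ and $0<\tau<\Lambda$, split the integral defining $v(x)$ at the distances $\tau\varepsilon$ and $\Lambda\varepsilon$. This gives
\[c_0\le\varepsilon^{n-2}v(x)\le C\Big(\tau^2+\tau^{2-n}\int_{B\cap B_{\Lambda\varepsilon}(x)}u+\Lambda^{2-n}\Big).\]
Fix $\tau$ small and $\Lambda$ large. Then each ball $B_{\Lambda\varepsilon}(x)$ with $x\in S$ carries at least a fixed positive mass. So the number of disjoint such balls is bounded. Since $S$ is connected, $\operatorname{diam}S\le C\varepsilon$.

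In both cases we have shown that $\max u\le C\varepsilon^{-n}$ and $\operatorname{diam}S\le C\varepsilon$. The reverse bounds follow from $1=\int u\le C(\operatorname{diam}S)^n\max u$.
\end{proof}

\end{document}
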